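\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\title{Weak commutativity and nilpotency: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\chi(\mf{g})$ be the weak commutativity construction of a Lie algebra $\mf{g}$ over a field of characteristic not $2$. Mendon\c{c}a proved that if $\mf{g}$ is nilpotent of class $c$, then $\chi(\mf{g})$ has class at most $c+2$, and at most $c+1$ when $c$ is odd or $\mf{g}$ is $2$-generated. We give a short proof that works directly with the defining relations. It rests on one identity in three variables and a parity argument. We also identify the ideal $L(\mf{g})$ with the universal imbedding of $\mf{g}$ as a Lie triple system, and deduce that the general bounds are attained for every $c$. Finally, we show without Gr\"obner--Shirshov bases that the ideal $R(\mf{g})$ has infinite dimension when $\mf{g}$ is free of rank at least $3$.
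\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field with $\operatorname{char}(K)\neq 2$. Take a Lie algebra $\mf{g}$ over $K$ and an isomorphism $x\mapsto x^{\psi}$ from $\mf{g}$ onto a second copy $\mf{g}^{\psi}$. The \textit{weak commutativity construction} is the Lie algebra
\[
\chi(\mf{g})=\langle \mf{g},\mf{g}^{\psi}\mid [x,x^{\psi}]=0 \text{ for all } x\in\mf{g}\rangle .
\]
It was introduced by Mendon\c{c}a \cite{Men1}, following a construction of Sidki for groups \cite{Sid}; variants are studied in \cite{KocMar}. We write $L(\mf{g})$ for the ideal generated by the elements $x-x^{\psi}$, and we put $R(\mf{g})=[\mf{g},[L(\mf{g}),\mf{g}^{\psi}]]$.

For groups, Gupta, Rocco and Sidki \cite{GRS} showed that if $G$ is an $m$-generated nilpotent group of class $c$, then $\chi(G)$ has class at most $\max\{m,c+2\}$. Bounds for a version with more than two copies of $G$ are given in \cite{SRO}. For Lie algebras there is a bound that depends only on $c$. This is the main theorem of \cite{Men2}.

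\begin{theorem}[Mendon\c{c}a]\label{main}
Let $\mf{g}$ be a nilpotent Lie algebra of class $c$. Then $\chi(\mf{g})$ is nilpotent, and its class is at most
\begin{enumerate}
\item $c+1$, if $c$ is odd;
\item $c+2$, if $c$ is even.
\end{enumerate}
\end{theorem}

The only earlier proof that we know is the original one. It first establishes a presentation of $L(\mf{g})$ for free $\mf{g}$, with three families of relators. This requires constructing an action of $\mf{g}$ on the presented algebra and checking it against the relators. The bound is then obtained by rewriting brackets with those relators.

The purpose of this article is to prove Theorem \ref{main} by a short computation inside $\chi(\mf{g})$, with no free algebra and no auxiliary presentation. Combining three instances of the Jacobi identity, we express $[x,[y,z^{\psi}]]$ through brackets of the form $[u,v^{\psi}]$. This reduces the theorem, for odd $c$, to the vanishing of $[\gamma_i(\mf{g}),\gamma_j(\mf{g})^{\psi}]$ when $i+j=c+2$. One of $i$ and $j$ is odd, and that allows us to lower it to $1$. The complete proof is contained in Section \ref{prel} and the first half of Section \ref{nilp}. The second half of Section \ref{nilp} recovers the bound $c+1$ for $2$-generated algebras.

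Two ingredients come from earlier work, and both are proved again here. The first is the triple bracket identity \eqref{triple}. It is due to Mendon\c{c}a \cite[Lemma~3.1]{Men2}, as is the idea of applying it to brackets of odd length. The second is Lemma \ref{key}. Its first equality is an instance of the commutation relation in \cite[Lemma~3.2]{Men1}, which goes back to Sidki for groups. Its second equality comes from the elimination that gives Koszul's formula for the Levi-Civita connection; an equivalent computation for skew-symmetric biderivations appears in the proof of \cite[Lemma~2.1]{BreZha}. What is new is the direct passage from these identities to the theorem.

The remaining sections are complements, and Theorem \ref{main} does not depend on them. In Section \ref{pres} we show that \eqref{triple} alone presents $L(\mf{g})$, for every $\mf{g}$. In Section \ref{ex} we use this to prove the following result, which was checked for $c=2$ and $c=3$ in \cite{Men2}.

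\begin{theorem}\label{sharp}
For every $c\geq 1$ there is a $3$-generated nilpotent Lie algebra of class $c$ for which the bound in Theorem \ref{main} is attained.
\end{theorem}

The other theorem in the introduction of \cite{Men2} was proved there with Gr\"obner--Shirshov bases. In Section \ref{idealR} we obtain it from one explicit homomorphism.

\begin{theorem}[Mendon\c{c}a]\label{Rinf}
The ideal $R(\mf{f})$ has infinite dimension for every free Lie algebra $\mf{f}$ of rank at least $3$.
\end{theorem}

\section{Preliminaries}\label{prel}

Long brackets are right-normed, so that $[x_1,x_2,\ldots,x_n]=[x_1,[x_2,\ldots,x_n]]$. A bilinear map applied to two subspaces stands for the span of its values. We abbreviate the terms of the lower central series of $\mf{g}$ to $\gamma_n$, so $\gamma_1=\mf{g}$ and $\gamma_{n+1}=[\mf{g},\gamma_n]$. We use three standard consequences of the Jacobi identity.
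\begin{enumerate}
\item[(a)] $[\gamma_i,\gamma_j]\subseteq\gamma_{i+j}$.
\item[(b)] The operator $\ad[x_1,\ldots,x_i]$ is a linear combination of products of $i$ operators of the form $\ad x_k$.
\item[(c)] If all right-normed brackets of length $n$ in a generating set of a Lie algebra vanish, then the algebra is nilpotent of class at most $n-1$.
\end{enumerate}

For $x,y\in\mf{g}$ define the following elements of $\chi(\mf{g})$:
\[
a(x)=x-x^{\psi},\qquad d(x,y)=[x,y^{\psi}].
\]
The map $d$ is bilinear and $d(x,x)=0$, so
\begin{equation}\label{skew}
d(x,y)=-d(y,x)=[x^{\psi},y].
\end{equation}
The defining relations are symmetric in the two copies of $\mf{g}$. Hence there is an automorphism $\tau$ of $\chi(\mf{g})$ that exchanges $x$ and $x^{\psi}$ for all $x$. By \eqref{skew}, it fixes every $d(x,y)$.

\begin{lemma}\label{key}
For all $x,y,z\in\mf{g}$ we have
\[
2[x^{\psi},d(y,z)]=2[x,d(y,z)]=d([x,y],z)+d([z,x],y)-d([y,z],x).
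\]
\end{lemma}

\begin{proof}
The Jacobi identity for $x,y,z^{\psi}$, together with \eqref{skew}, gives the first line below. The other two follow by cyclic permutation.
\begin{align*}
d([x,y],z)&=[x,d(y,z)]+[y,d(z,x)],\\
d([z,x],y)&=[z,d(x,y)]+[x,d(y,z)],\\
d([y,z],x)&=[y,d(z,x)]+[z,d(x,y)].
\end{align*}
Adding the first two lines and subtracting the third yields the second equality of the lemma. Its right-hand side is fixed by $\tau$, so applying $\tau$ yields the first.
\end{proof}

\begin{lemma}\label{aid}
For all $x,y,z\in\mf{g}$ we have
\begin{align}
[a(y),a(z)]&=[y,z]+[y,z]^{\psi}-2d(y,z),\label{double}\\
[a(x),a(y),a(z)]&=a([x,y,z]).\label{triple}
\end{align}
\end{lemma}

\begin{proof}
Expanding with \eqref{skew} gives \eqref{double}, and also $[a(x),w+w^{\psi}]=a([x,w])$ for all $w\in\mf{g}$. By Lemma \ref{key}, $a(x)$ commutes with $d(y,z)$. Taking the bracket of $a(x)$ with \eqref{double} therefore gives \eqref{triple}.
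\end{proof}

\section{Nilpotent Lie algebras}\label{nilp}

For $n\geq 1$ consider the subspace
\[
F_n=\gamma_n+\gamma_n^{\psi}+\sum_{\substack{i+j=n\\ i,j\geq 1}}d(\gamma_i,\gamma_j)\subseteq\chi(\mf{g}).
\]

\begin{lemma}\label{filt}
Every right-normed bracket of length $n$ with entries in $\mf{g}\cup\mf{g}^{\psi}$ lies in $F_n$.
\end{lemma}

\begin{proof}
The case $n=1$ is clear, so it suffices to show that $\ad x$ and $\ad x^{\psi}$ map $F_n$ into $F_{n+1}$ for $x\in\mf{g}$. By \eqref{skew}, they map $\gamma_n+\gamma_n^{\psi}$ into $\gamma_{n+1}+\gamma_{n+1}^{\psi}+d(\gamma_1,\gamma_n)$. By Lemma \ref{key} and (a), they map $d(\gamma_i,\gamma_j)$ into
\[
d(\gamma_{i+1},\gamma_j)+d(\gamma_{j+1},\gamma_i)+d(\gamma_{i+j},\gamma_1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that if $c$ is odd and $\gamma_{c+1}=0$, then $\chi(\mf{g})$ has class at most $c+1$. This proves (1), and (2) follows by applying it with $c+1$ in place of $c$.

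By Lemma \ref{filt} and (c), it is enough to show that $F_{c+2}=0$, that is, that $d(\gamma_i,\gamma_j)=0$ whenever $i+j=c+2$. One of $i$ and $j$ is odd, and by \eqref{skew} we may assume that it is $i$.

Put $A_k=a(\gamma_k)$, and write $T(B)=[A_1,B]$ for a subspace $B$ of $\chi(\mf{g})$. By \eqref{triple} we have $T^2(A_k)=A_{k+2}$. Since $i-1$ is even, it follows that
\[
T^{i-1}(A_k)=A_{k+i-1}\qquad\text{for all } k\geq 1.
\]
For $k=1$, this says that $A_i$ is spanned by the right-normed brackets of length $i$ with entries in $A_1$. Using (b), and then the case $k=j$, we get
\[
[A_i,A_j]\subseteq T^{i}(A_j)=T(A_{i+j-1})=T(A_{c+1})=0.
\]
Finally, let $u\in\gamma_i$ and $v\in\gamma_j$. Then $[u,v]\in\gamma_{c+2}=0$, so \eqref{double} gives
\[
2d(u,v)=-[a(u),a(v)]=0.\qedhere
\]
\end{proof}

The next statement is \cite[Proposition~4.2]{Men2}, where it is deduced from the vanishing of $R(\mf{g})$ for $2$-generated algebras, proved in \cite{Men1}. Lemma \ref{key} gives a self-contained argument.

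\begin{prop}[Mendon\c{c}a]\label{twogen}
Let $\mf{g}$ be a nilpotent Lie algebra of class $c$ with two generators. Then $\chi(\mf{g})$ has class at most $c+1$.
\end{prop}

\begin{proof}
Put
\[
J(x,y,z)=[x,d(y,z)-[y,z]^{\psi}]=[x,d(y,z)]-d(x,[y,z]).
\]
By Lemma \ref{key} and \eqref{skew},
\[
2J(x,y,z)=d([x,y],z)+d([y,z],x)+d([z,x],y),
\]
so $J$ is an alternating trilinear map. For fixed $y$ and $z$, the set of those $x$ with $J(x,y,z)=0$ is the centralizer in $\mf{g}$ of an element of $\chi(\mf{g})$, hence a subalgebra. As $J$ is alternating, the same holds in the other two variables. Now $J$ vanishes on all triples taken from a generating set with two elements. Extending one variable at a time, we get $J=0$.

Thus $[x^{\psi},d(y,z)]=[x,d(y,z)]=d(x,[y,z])$. For $n\geq 2$, the induction in Lemma \ref{filt} now works with $\gamma_n+\gamma_n^{\psi}+d(\mf{g},\gamma_{n-1})$ in place of $F_n$. This subspace is zero for $n=c+2$.
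\end{proof}

\section{A presentation for \texorpdfstring{$L(\mf{g})$}{L(g)}}\label{pres}

Let $\mf{g}$ be any Lie algebra. Let $\mc{L}$ be the Lie algebra generated by symbols $\bar{x}$, depending linearly on $x\in\mf{g}$, with the relations
\[
[\bar{x},\bar{y},\bar{z}]=\overline{[x,y,z]}\qquad (x,y,z\in\mf{g}).
\]
This is Jacobson's universal imbedding of $\mf{g}$, regarded as a Lie triple system \cite{Jac}; see also \cite[Section~2]{Smi}. The following theorem is a basis-free counterpart of \cite[Theorem~3.8]{Men2}, which treats free algebras and uses a different set of relators. As in that proof, we build a semidirect product, and our action is modelled on \cite[Lemma~3.4]{Men2}.

\begin{theorem}\label{LTS}
The assignment $\bar{x}\mapsto a(x)$ extends to an isomorphism $\mc{L}\to L(\mf{g})$.
\end{theorem}

\begin{proof}
By \eqref{triple}, it extends to a homomorphism $\sigma:\mc{L}\to L(\mf{g})$. From \eqref{double} we get $2[x,a(y)]=a([x,y])+[a(x),a(y)]$. So $\sigma(\mc{L})$ is normalized by $\mf{g}$, and of course by $a(\mf{g})$. It is therefore an ideal containing $a(\mf{g})$, and $\sigma$ is onto.

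For $x\in\mf{g}$, the rule $\bar{y}\mapsto\overline{[x,y]}$ defines a derivation $\partial_x$ of $\mc{L}$. Indeed, by the Leibniz rule it sends each defining relator to a sum of three defining relators. Put $\lambda_x=\ad\bar{x}$. Comparing derivations on the generators $\bar{z}$, we find
\[
[\partial_x,\partial_y]=[\lambda_x,\lambda_y]=\partial_{[x,y]},\qquad
[\partial_x,\lambda_y]=[\lambda_x,\partial_y]=\lambda_{[x,y]}.
\]
Hence $x\mapsto\frac12(\partial_x+\lambda_x)$ is an action of $\mf{g}$ on $\mc{L}$ by derivations. In $\mc{L}\rtimes\mf{g}$ we have $2[x,\bar{y}]=\overline{[x,y]}+[\bar{x},\bar{y}]$, which gives
\[
[x-\bar{x},y-\bar{y}]=[x,y]-\overline{[x,y]},\qquad [x,x-\bar{x}]=0.
\]
So $x\mapsto x$ and $x^{\psi}\mapsto x-\bar{x}$ define a homomorphism $\theta:\chi(\mf{g})\to\mc{L}\rtimes\mf{g}$. Since $\theta\sigma(\bar{x})=\bar{x}$ for all $x$, the map $\sigma$ is injective.
\end{proof}

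\section{Examples}\label{ex}

Let $\mf{g}_c=P\rtimes Kx$, where $P$ is abelian with basis $y_i,z_i$ $(1\leq i\leq c)$ and
\[
[x,y_i]=y_{i+1},\qquad [x,z_i]=z_{i+1},\qquad y_{c+1}=z_{c+1}=0.
\]
This algebra has class $c$ and is generated by $x,y_1,z_1$. Notice that $a(y_i)$ and $a(z_i)$ lie in $\gamma_i(\chi(\mf{g}_c))$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\varphi$ be a linear map from $\mf{g}_c$ to a Lie algebra $\mf{h}$ such that
\begin{equation}\label{trihom}
[\varphi(u),\varphi(v),\varphi(w)]=\varphi([u,v,w])\qquad\text{for all } u,v,w\in\mf{g}_c.
\end{equation}
By Theorem \ref{LTS}, $[a(u),a(v)]\neq0$ whenever $[\varphi(u),\varphi(v)]\neq0$. It is enough to check \eqref{trihom} on basis elements. The triples in which $x$ occurs at least twice amount to the condition
\begin{equation}\label{square}
(\ad\varphi(x))^2\varphi(p)=\varphi((\ad x)^2p)\qquad\text{for all } p\in P.
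\end{equation}
For all other triples, the right-hand side of \eqref{trihom} is zero.

Suppose that $c$ is odd. Take $\mf{h}=\mf{g}_{c+1}$. Let $\varphi$ send $x$, and $y_i,z_i$ for odd $i$, to the elements with the same names, and the other basis elements to zero. Then \eqref{square} holds. A bracket with two entries in an abelian ideal vanishes, so \eqref{trihom} holds. Since $[\varphi(x),\varphi(y_c)]=y_{c+1}\neq0$ in $\mf{h}$, we get $\gamma_{c+1}(\chi(\mf{g}_c))\neq0$.

Suppose that $c$ is even. Let $N$ be the Heisenberg algebra with basis $\zeta$ and $Y_i,Z_i$ $(2\leq i\leq c)$, whose non-zero brackets of basis elements are, up to antisymmetry,
\[
[Y_i,Z_j]=(-1)^i\zeta\qquad\text{for } i+j=c+2.
\]
Define $X(Y_i)=Y_{i+1}$, $X(Z_i)=Z_{i+1}$ and $X(\zeta)=0$, where $Y_{c+1}=Z_{c+1}=0$. The alternating signs make $X$ a derivation of $N$. Take $\mf{h}=N\rtimes KX$. Put $\varphi(x)=X$, put $\varphi(y_i)=Y_i$ and $\varphi(z_i)=Z_i$ for even $i$, and send the other basis elements to zero.

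Again \eqref{square} holds. For $p,q\in P$, the element $[\varphi(p),\varphi(q)]$ is central in $\mf{h}$. Also $[\varphi(p),X,\varphi(q)]=0$, since it pairs even indices with odd ones and $c+2$ is even. This proves \eqref{trihom}. Since $[\varphi(y_2),\varphi(z_c)]=\zeta\neq 0$, we get $\gamma_{c+2}(\chi(\mf{g}_c))\neq0$.
\end{proof}

As $\chi$ preserves surjections, the bound is also attained by every free nilpotent Lie algebra of rank at least $3$.

\section{The ideal \texorpdfstring{$R$}{R}}\label{idealR}

Let $M=K[t]^2$, with standard basis $e_1,e_2$ and determinant $\det:M\times M\to K[t]$. Regard $M$ as an abelian Lie algebra and put $\mf{g}=M\rtimes Kx$, where $x$ acts as multiplication by $t$. This algebra is generated by $x,e_1,e_2$.

\begin{proof}[Proof of Theorem \ref{Rinf}]
There is a surjection $\mf{f}\to\mf{g}$, and it induces a surjection $R(\mf{f})\to R(\mf{g})$. So it suffices to show that $R(\mf{g})$ has infinite dimension.

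Make $N=M\oplus M\oplus K[t]$ into a Lie algebra of class $2$ by
\[
[(u,u',f),(v,v',h)]=(0,0,\det(u,v')+\det(u',v)).
\]
Since $\det$ is $K[t]$-bilinear, the maps
\[
X(u,u',f)=(tu,0,tf),\qquad X'(u,u',f)=(0,tu',tf)
\]
are derivations of $N$, and they commute. Put $\mf{h}=N\rtimes(KX\oplus KX')$. For $u\in M$ and $\mu\in K$, the rules
\[
u+\mu x\mapsto(u,0,0)+\mu X,\qquad (u+\mu x)^{\psi}\mapsto(0,u,0)+\mu X'
\]
define homomorphisms from $\mf{g}$ and $\mf{g}^{\psi}$ to $\mf{h}$. The two displayed images commute, because $\det(u,u)=0$ and $X(0,u,0)=X'(u,0,0)=0$. We thus obtain a homomorphism $\chi(\mf{g})\to\mf{h}$.

For $k\geq0$, this homomorphism sends the element $[x,a(t^ke_1),e_2^{\psi}]$ of $R(\mf{g})$ to $(0,0,t^{k+1})$. These images are linearly independent.
\end{proof}

\end{document}
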